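\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[The one-particle constant for exchange]{The One-Particle Constant in the Lieb--Oxford Inequality for Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

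\begin{document}

\begin{abstract}
Let $1\le d\le5$. We prove that for all sufficiently small $s>0$, the exchange energy of a Slater determinant with Riesz interaction $|x-y|^{-s}$ on $\R^d$ satisfies the Lieb--Oxford inequality with the sharp one-particle constant. The range of $s$ is independent of the particle number. This establishes, in that range, the Riesz version of the tight bound on exchange conjectured by Perdew, Ruzsinszky, Sun, and Burke. An explicit two-point inequality shows that a maximizing counterexample has a nearly isolated orbital, and splitting off this orbital contradicts maximality. The original Coulomb conjecture remains open. We prove it for any number of radial orbitals, and we answer a question of Li by showing that his semidefinite bounds cannot converge to the conjectured constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The exchange problem and previous work}

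Let $0<s<d$, and put $\eps=s/d$ and $p=1+\eps$. The Slater determinant of orthonormal functions $u_1,\dots,u_N\in L^2(\R^d)$ has density matrix $\gamma(x,y)=\sum_ju_j(x)\overline{u_j(y)}$ and density $\rho(x)=\gamma(x,x)$. Its exchange energy is $-\frac12X(\gamma)$, where
\[
 X(\gamma):=\iint\frac{|\gamma(x,y)|^2}{|x-y|^s}\diff x\diff y .
\]
For $N=1$, the best constant in $X(\gamma)\le\Lambda\int\rho^p$ is
\begin{equation}\label{eq:Lambda1}
 \Lambda_1=\Lambda_1(s,d):=\sup\Bigl\{\frac{D(f)}{\int f^p}:\ 0\le f\in L^p,\ \int f=1\Bigr\},
 \qquad D(f):=\iint\frac{f(x)f(y)}{|x-y|^s}\diff x\diff y .
\end{equation}
The \emph{one-particle conjecture} asserts that the same constant works for every $N$:
\begin{equation}\label{eq:conj}
 X(\gamma)\le\Lambda_1(s,d)\int_{\R^d}\rho^{1+s/d}.
\end{equation}
Translates of one compactly supported orbital show that no smaller constant is possible for any $N$. We omit spin, since for spin-up and spin-down orbitals one applies \eqref{eq:conj} to each spin separately.

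The conjecture was made for the Coulomb interaction, $(s,d)=(1,3)$, by Perdew, Ruzsinszky, Sun, and Burke \cite{PRSB}. We use its formulation for arbitrary determinants, as in \cite{Li2}. Here $C_1:=\frac12\Lambda_1(1,3)\approx1.091817$ is determined by the Lane--Emden equation \cite{GBH,LO}. The bound is built into the SCAN density functional \cite{SCAN}, and its proof is posed as a problem in \cite{PS,Seven}.

The inequality of Lieb and Oxford \cite{Lieb79,LO} for general states gives $1.68$ in place of $C_1$. For determinants, Lewin, Lieb, and Seiringer \cite{LLS} obtained $1.2490$, which Li \cite{Li1} lowered to $1.2097$. Very recently Li \cite{Li2} reached $1.091840$ by a computer-assisted hierarchy of semidefinite bounds, and proved the conjecture for $N=2$. He left open both the conjecture and the question whether his hierarchy converges to $C_1$. To our knowledge, \eqref{eq:conj} has not been established for all $N$ for any pair $(s,d)$.

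\subsection{Main results}

\begin{theorem}[Main theorem]\label{thm:main}
Let $1\le d\le5$. There is $s_0=s_0(d)>0$ such that \eqref{eq:conj} holds for every $0<s<s_0$, every $N\ge1$, and every orthonormal family $u_1,\dots,u_N$.
\end{theorem}

The first step of the proof gives an explicit bound for every exponent. Let
\[
 S=S(s,d):=\pi^{s/2}\,\frac{\Gamma(\frac{d-s}2)}{\Gamma(d-\frac s2)}
 \Bigl(\frac{\Gamma(d)}{\Gamma(\frac d2)}\Bigr)^{1-s/d}
\]
be Lieb's sharp Hardy--Littlewood--Sobolev constant \cite{Lieb83}.

\begin{theorem}[All exponents]\label{thm:HLS}
If $1\le d\le5$ and $0<s<d$, every Slater determinant satisfies $X(\gamma)\le S\int\rho^p$.
\end{theorem}

We have not computed $s_0$, and our proof does not reach the Coulomb exponent. For that case we prove two further statements.

\begin{theorem}[The Coulomb case]\label{thm:coulomb}
Let $(s,d)=(1,3)$.
\begin{enumerate}[label=\textup{(\alph*)}]
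\item Inequality \eqref{eq:conj} holds for any number of radial orbitals.
\item There is $\delta_0>0$ with the following property. Let $G$ be a real function on $(0,\infty)^2$ such that $G(a|x-y|,b|x-y|)/|x-y|$ extends to a continuous positive semidefinite kernel in $(x,a),(y,b)\in\R^3\times(0,\infty)$. Let $f\ge0$ be a Borel function with
\begin{equation}\label{eq:Li}
 u^3v^3\bigl(1-u-v+G(u,v)\bigr)\le f(u)+f(v)\qquad(u,v>0).
\end{equation}
Then $\frac32\bigl(8\pi\int_0^\infty f(u)u^{-5}\diff u\bigr)^{1/3}\ge C_1+\delta_0$.
\end{enumerate}
\end{theorem}

Every bound in Li's hierarchy has the form in (b); see \cite[Eqs.~(37)--(45)]{Li2}. That hierarchy therefore does not converge to $C_1$.

\subsection{Method of proof and relation to previous work}

Suppose that \eqref{eq:conj} fails. We allow fractional occupations, modify the local energy, and choose a maximizer of the resulting quotient in a finite-dimensional space. The contradiction is obtained in three steps.

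First, we majorize the Riesz kernel, after subtracting a rank-one term, by an average of contractions built from imaginary powers of the Laplacian. This proves Theorem~\ref{thm:HLS} with two remainder terms. Second, since $S/\Lambda_1=1+O(s^2)$, the remainders of our maximizer are small. They force its density matrix to be almost of rank one near some point. Third, we split off the corresponding orbital. The local energy gained exceeds the exchange energy lost, and this is incompatible with maximality. The last step needs no information about the state away from the chosen point, which is why $s_0$ is independent of $N$.

Pointwise inequalities in the distance and the two local densities were used in \cite{LLS}. Li \cite{Li2} added positive semidefinite kernels paired with $|\gamma|^2$, and our first step belongs to that framework. Its form also recalls the linear programming bounds of Cohn and Elkies \cite{CE}. The analytic family behind our kernel consists of the conformally covariant operators familiar from \cite{Lieb83,Beckner}, used as in Stein interpolation \cite{Stein}. For a three-lines problem in spectral estimates, see \cite{CR}. The third step is an absence-of-binding argument, comparable in purpose to \cite{FLST}.

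\subsection{Organization of the paper}

Section~\ref{sec:relax} sets up the relaxed problem. Sections~\ref{sec:two}, \ref{sec:iso}, and~\ref{sec:remove} carry out the three steps, and Section~\ref{sec:end} concludes. Appendix~\ref{app} proves Theorem~\ref{thm:coulomb} and is independent of the rest.

Constants $C$ depend only on $d$, and any further dependence is shown by a subscript. Matrices carry the Hilbert--Schmidt norm.

\subsection{Statement on AI use}

This paper was written by an AI system. None of its proofs uses numerical computation.

\section{The relaxed problem}\label{sec:relax}

\subsection{Step states and a modified local energy}

A \emph{grid space} $\Hcal$ is the span of the indicator functions of finitely many cubes of a cubic grid. A \emph{step state} is a nonzero operator $0\le\gamma\le1$ with range in a grid space. Write $\gamma(x,y)=\sum_j\phi_j(x)\overline{\phi_j(y)}$, where the $\phi_j\in\Hcal$ are orthogonal and have norm at most one. Regard $\phi=(\phi_j)$ as a column vector and put
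\[
 F=\phi\phi^*,\qquad \rho=\tr F,\qquad m(x)=\int|\gamma(x,y)|^2\diff y .
\]
On $E:=\{\rho>0\}$ we have $0<m\le\rho$, and $m=\rho$ if $\gamma$ is a projection. All integrals involving a step state are taken over $E$. With the rank-one projections $P=F/\rho$,
\[
 |\gamma(x,y)|^2=\tr F(x)F(y)=\rho(x)\rho(y)t(x,y),\qquad t(x,y):=\tr P(x)P(y)\in[0,1].
\]

Let $K\ge3$ be a constant, to be chosen in terms of $d$ alone. Whenever $K$ occurs, we assume $\theta:=(K-1)\eps<1$. Define
\begin{equation}\label{eq:labels}
 a:=\Bigl(\frac{\rho^2}m\Bigr)^{1/d},\qquad
 b:=a^s\Bigl(\frac\rho m\Bigr)^{(K-2)\eps},\qquad
 Q:=\int a^sm,\qquad
 \Ccal(\gamma):=\int bm=\int\rho^{K\eps}m^{1-\theta}.
\end{equation}
Then $m\le\rho\le a^d$, $a^s\le b$, and $Q\le\Ccal(\gamma)$. For projections, $Q=\Ccal(\gamma)=\int\rho^p$.

\subsection{Maximizers and comparison}

Set $q=K/(K-1)$.

\begin{lemma}[Comparison]\label{lem:max}
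Suppose that \eqref{eq:conj} fails for some determinant. Then there are a grid space $\Hcal$, a step state $\gamma$ on $\Hcal$, and $\Lambda>\Lambda_1$ such that $X(\gamma)=\Lambda\Ccal(\gamma)$ and the following holds. Put
\[
 \lambda:=\Lambda(1-\theta),\qquad k(x,y):=|x-y|^{-s}-\tfrac\lambda2\bigl(b(x)+b(y)\bigr).
\]
For every operator $0\le\tilde\gamma\le1$ on $\Hcal$ with density $\tilde\rho\le\rho$,
\begin{equation}\label{eq:compare}
 \iint k\,|\tilde\gamma|^2\le\Lambda\theta\int bm\,(\tilde\rho/\rho)^q .
\end{equation}
Equality holds for $\tilde\gamma=\gamma$. The inequality is strict if $\tilde\gamma$ has rank one.
\end{lemma}

\begin{proof}
Approximate the orbitals of a counterexample in $L^2\cap L^{2p}$ by functions in a grid space, and orthonormalize. Both sides of \eqref{eq:conj} converge, the left side by the Hardy--Littlewood--Sobolev inequality. Hence the supremum $\Lambda$ of $X/\Ccal$ over the step states on some grid space $\Hcal$ exceeds $\Lambda_1$. Replacing $\gamma$ by $c\gamma$ multiplies this quotient by $c^{(K-2)\eps}$. We may therefore restrict to states of operator norm one, and a maximizer $\gamma$ exists by compactness.

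Let $\tilde m$ be the function $m$ of $\tilde\gamma$. By the weighted arithmetic--geometric mean inequality,
\[
 \tilde\rho^{K\eps}\tilde m^{1-\theta}
 =b\,\bigl[m(\tilde\rho/\rho)^q\bigr]^\theta\tilde m^{1-\theta}
 \le\theta\,bm(\tilde\rho/\rho)^q+(1-\theta)\,b\tilde m .
\]
Since $\iint k|\tilde\gamma|^2=X(\tilde\gamma)-\lambda\int b\tilde m$ and $X(\tilde\gamma)\le\Lambda\Ccal(\tilde\gamma)$, we obtain \eqref{eq:compare}, with equality at $\gamma$. If $\tilde\gamma$ has rank one and trace $n\in(0,1]$, then $\tilde m=n\tilde\rho$ and
\[
 X(\tilde\gamma)=D(\tilde\rho)\le\Lambda_1n^{1-\eps}\int\tilde\rho^{\,p}
 \le\Lambda_1n^{1-\theta}\int\tilde\rho^{\,p}<\Lambda\Ccal(\tilde\gamma).\qedhere
\]
\end{proof}

\section{A two-point inequality with remainders}\label{sec:two}

In this section $1\le d\le5$, $0<s<d$, and $\gamma$ is any step state.

\subsection{Kernels and imaginary powers}

Put
\[
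 \alpha=\frac d2,\qquad
 Z=\int_{\R^d}\frac{\diff x}{(1+|x|^2)^d}=\frac{\pi^\alpha\Gamma(\alpha)}{\Gamma(d)},\qquad
 \beta(z)=\frac{\Gamma(z+\alpha)\Gamma(d)}{\Gamma(z+d)\Gamma(\alpha)}.
\]
For $\re z>-\alpha$, $\beta(z)$ is the $z$-th moment of the Beta$(\alpha,\alpha)$ law on $[0,1]$. Also $S=Z^\eps\beta(-s/2)$. Define
\[
 v(x,y):=Z^{2/d}a(x)a(y)|x-y|^2 .
\]
For $\tau\in\R$, let $U_\tau$ be the unitary Fourier multiplier with symbol $\frac{\Gamma(\alpha+i\tau)}{\Gamma(\alpha-i\tau)}(|\cdot|/2)^{-2i\tau}$. Then
\[
 W_\tau:=(Z^{1/d}a)^{i\tau}\,\one_EU_\tau\one_E\,(Z^{1/d}a)^{i\tau}
\]
is a contraction on $L^2(E)$. It acts entrywise on matrix-valued functions.

\begin{lemma}[Kernel representation]\label{lem:rep}
Let $\psi(\tau)$ and $\psi(\tau)/\beta(-\alpha+i\tau)$ be integrable, and let
\[
 \varphi(v)=\int_\R\frac{\psi(\tau)}{\beta(-\alpha+i\tau)}\,v^{-\alpha+i\tau}\diff\tau .
\]
If $\varphi(|\cdot|^2)\in L^1(\R^d)$, the operator on $L^2(E)$ with kernel $a(x)^\alpha\varphi(v(x,y))a(y)^\alpha$ equals $\int\psi(\tau)W_\tau\diff\tau$.
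\end{lemma}

\begin{proof}
By the formula for the Fourier transform of a power of $|x|$, the convolution kernel of $U_\tau$ equals $|x|^{-d+2i\tau}/(Z\beta(-\alpha+i\tau))$ away from the origin. Thus, for $c>0$, the kernel of $\int\psi(\tau)c^{i\tau}U_\tau\diff\tau$ agrees there with $Z^{-1}c^\alpha\varphi(c|x|^2)$. The Fourier transform of the difference is a polynomial. Both Fourier transforms tend to zero at infinity by the Riemann--Lebesgue lemma, so the difference vanishes. As $a$ takes finitely many values, it remains to apply this with $c=Z^{2/d}a(x)a(y)$ on each pair of cubes.
\end{proof}

\subsection{A majorant of the Riesz kernel}

Let
\[
 H(z):=\frac{\frac s2(d-\frac s2)(d-s)}{z(z+d)(z+\frac s2)(z+d-\frac s2)},\qquad
 w(\tau):=\frac{H(-\alpha+i\tau)}{2\pi\eps}.
\]
With $\alpha'=(d-s)/2$, one finds
\[
 w(\tau)=\frac{\alpha\alpha'(\alpha+\alpha')}{\pi(\alpha^2+\tau^2)(\alpha'^2+\tau^2)},
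\]
so $w$ is a probability density.

\begin{lemma}[Majorant]\label{lem:major}
The hypotheses of Lemma~\ref{lem:rep} hold for $\psi=\eps w$, and the resulting function $g$ satisfies
\begin{equation}\label{eq:major}
 g(v)\ge\frac{v^{-s/2}}{\beta(-s/2)}-(1-\eps)\qquad(v>0).
\end{equation}
\end{lemma}

\begin{proof}
We have $g(v)=\frac1{2\pi i}\int_{\re z=-\alpha}\frac{H(z)}{\beta(z)}v^z\diff z$. By Stirling's formula, $H/\beta=O(|z|^{\alpha-4})$ at infinity in vertical strips. This is integrable because $d\le5$. Moving the contour to $\re z=1$ crosses the poles $-s/2$ and $0$, and gives
\[
 g(v)=\frac{v^{-s/2}}{\beta(-s/2)}-(1-\eps)+\nu(v),\qquad
 \nu(v):=\frac1{2\pi i}\int_{\re z=1}\frac{H(z)}{\beta(z)}v^z\diff z .
\]
Up to a positive constant, $H/\beta$ equals
\[
 \frac{\Gamma(z+d)}{\Gamma(z+\alpha+4)}\cdot
 \frac{(z+\alpha)(z+\alpha+1)}{z(z+d)}\cdot
 \frac{(z+\alpha+2)(z+\alpha+3)}{(z+\frac s2)(z+d-\frac s2)} .
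\]
On $\re z>0$, each factor is the Laplace transform of a positive measure on $[0,\infty)$. For the first, the measure is $e^{-du}(1-e^{-u})^{3-\alpha}\diff u/\Gamma(4-\alpha)$. For the other two, use
\[
 \frac{(z+A)(z+B)}{(z+c)(z+d-c)}=1+\frac{A+B-d}{z+d-c}+\frac{(A-c)(B-c)}{(z+c)(z+d-c)}
\]
with $0\le c\le\alpha\le A,B$. By Laplace inversion, $u\mapsto\nu(e^u)$ is the continuous density of a positive measure on $[0,\infty)$. Hence $\nu\ge0$, and $\nu=0$ on $(0,1]$. This proves \eqref{eq:major} and shows that $g(|\cdot|^2)$ is locally integrable. Moving the original contour slightly to the left gives $g(v)=O(v^{-\alpha-\delta})$ at infinity for some $\delta>0$. Thus $g(|\cdot|^2)\in L^1$.
\end{proof}

\subsection{The inequality}

\begin{proposition}[Two-point inequality]\label{prop:two}
With $Y:=a^{s/2-\alpha}F$,
\begin{multline}\label{eq:two}
 Q-\frac{X(\gamma)}S\ge\frac{1-\eps}2\iint\bigl(a(x)^{s/2}-a(y)^{s/2}\bigr)^2|\gamma(x,y)|^2\diff x\diff y\\
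 +\frac\eps2\int w(\tau)\|W_\tau Y-Y\|_{L^2}^2\diff\tau .
\end{multline}
\end{proposition}

\begin{proof}
Evaluate \eqref{eq:major} at $v(x,y)$, multiply by $(a(x)a(y))^{s/2}|\gamma(x,y)|^2$, and integrate. Lemma~\ref{lem:rep} gives
\[
 \frac{X(\gamma)}S\le(1-\eps)\iint(a(x)a(y))^{s/2}|\gamma|^2+\eps\int w(\tau)\re\langle Y,W_\tau Y\rangle\diff\tau .
\]
The double integral equals $Q-\frac12\iint(a(x)^{s/2}-a(y)^{s/2})^2|\gamma|^2$. Moreover $\|Y\|_{L^2}^2=\int a^{s-d}\rho^2=Q$. Since $W_\tau$ is a contraction, $\re\langle Y,W_\tau Y\rangle\le Q-\frac12\|W_\tau Y-Y\|_{L^2}^2$.
\end{proof}

\begin{lemma}[The two constants]\label{lem:constants}
As $s\downarrow0$, we have $S=1+O(s)$ and $\Lambda_1\ge(1-Cs^2)S$.
\end{lemma}

\begin{proof}
The first claim follows from the formula for $S$. For the second, take Lieb's optimizer $f=(1+|x|^2)^{-d+s/2}$, for which $D(f)=S\|f\|_{2d/(2d-s)}^2=SZ^{2-\eps}$ \cite{Lieb83}. The function $j(c)=\log\int(1+|x|^2)^{-c}\diff x$ is smooth near $c=d$. Using $f/\int f$ in \eqref{eq:Lambda1},
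\[
 \log\frac{\Lambda_1}S\ge(2-\eps)j(d)-(1-\eps)j\bigl(d-\tfrac s2\bigr)-j\bigl(d+(1-\eps)\tfrac s2\bigr).
\]
In the Taylor expansion of $j$ at $d$, the terms of orders zero and one cancel.
\end{proof}

\section{Isolated orbitals in nearly extremal states}\label{sec:iso}

For $x\in E$ and $R\ge1$, define
\[
 N_R(x):=\bigl\{y\in E:\ R^{-1}\le a(y)/a(x)\le R,\ \ a(x)a(y)|x-y|^2\le R\bigr\}.
\]
The relation $y\in N_R(x)$ is symmetric, and it implies $|x-y|\le R/a(x)$. In particular,
\begin{equation}\label{eq:volume}
 \int_{N_R(x)}m\le\int_{N_R(x)}a^d\le C_R .
\end{equation}

\begin{proposition}[An isolated orbital]\label{prop:iso}
There are $c_0,R_0$, depending only on $d$, with the following property. Let $R\ge R_0$ and $\eta>0$, and let $s$ be sufficiently small in terms of $d,R,\eta$. For every step state with $X(\gamma)\ge\Lambda_1\Ccal(\gamma)$, there are $x\in E$ and $\Omega_0\subset N_R(x)$ such that
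\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_{N_R(x)}\rho(y)(1-t(x,y))\diff y\le\eta$ and $\int_{N_R(x)\setminus\Omega_0}\rho\le\eta$;
\item $b(y)\le2^\eps a(y)^s$ and $a(x)a(y)|x-y|^2\le c_0$ for $y\in\Omega_0$;
\item $\int_{\Omega_0}\rho\ge\frac12$ and $\int_{\Omega_0}\rho(y)\bigl(1+\log^2\frac{a(y)}{a(x)}\bigr)\diff y\le c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All limits below are taken as $s\downarrow0$ and are uniform over the states in question. Draw $x$ with law $a^sm\diff x/Q$, and then draw $y$ with law
\[
 \PP_x(\mathrm dy):=\frac{|\gamma(x,y)|^2}{m(x)}\diff y .
\]
Write $\PP$ and $\E$ for the joint law and expectation. Put
\[
 \xi(x,y):=\bigl(a(y)/a(x)\bigr)^{s/2},\qquad J:=\{b\le2^\eps a^s\}.
\]
By the hypothesis, Proposition~\ref{prop:two}, and Lemma~\ref{lem:constants}, we have $(1-Cs^2)\Ccal(\gamma)\le X(\gamma)/S\le Q\le\Ccal(\gamma)$. Therefore
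\begin{equation}\label{eq:small}
 \E(\xi-1)^2\le Cs^2,\qquad
 \int w\,\|W_\tau Y-Y\|_{L^2}^2\diff\tau\le CsQ,\qquad
 \E\Bigl(\frac{b(x)}{a(x)^s}-1\Bigr)\le Cs^2 .
\end{equation}
Since $b/a^s\ge(\rho/m)^\eps\ge1+\eps(1-m/\rho)$, the last bound gives
\begin{equation}\label{eq:occupied}
 \E\Bigl(1-\frac{m(x)}{\rho(x)}\Bigr)\le Cs,\qquad \PP(x\notin J)\le Cs .
\end{equation}

\smallskip\noindent\emph{Step 1: an approximate reproducing formula.}
Call $\varphi\in C_c^\infty([0,\infty))$ a \emph{cutoff} if $-1\le\varphi\le1$, $\varphi=1$ on $[0,1]$, and $\int_0^\infty\varphi(v)v^{\alpha-1}\diff v=0$. There is a cutoff equal to one on any prescribed bounded interval. Define
\[
 \Rcal_\varphi(x):=\int\varphi(v(x,y))\,\xi(x,y)F(y)\diff y-\frac{m(x)}{\rho(x)}P(x).
\]
We claim that
\begin{equation}\label{eq:reproduce}
 \E\|\Rcal_\varphi(x)\|^2\le C_\varphi s .
\end{equation}

The transform $\tilde\varphi(z)=\int_0^\infty\varphi(v)v^{-z-1}\diff v$ is analytic for $\re z<0$ and decreases rapidly on vertical lines. Its zero at $-\alpha$ cancels the pole of $\beta$. By Mellin inversion, Lemma~\ref{lem:rep} applies to $\varphi$ with $\psi(\tau)=(\tilde\varphi\beta)(-\alpha+i\tau)/2\pi$. Moving the contour to $\re z=-\alpha/2$ and using Fubini's theorem shows that $\int\psi$ is the mean of $\varphi$ under the Beta law. Thus $\int\psi=1$. Since $\rho a^{-d}=m/\rho$, it follows that
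\[
 a^{\alpha+s/2}\Rcal_\varphi=\int\psi(\tau)(W_\tau Y-Y)\diff\tau .
\]
For small $s$ we have $w(\tau)\ge C^{-1}(1+\tau^2)^{-2}$. By Cauchy--Schwarz and \eqref{eq:small}, the right side therefore has squared $L^2$ norm at most $C_\varphi sQ$. As $a^{d+s}\ge a^sm$, this proves \eqref{eq:reproduce}.

\smallskip\noindent\emph{Step 2: the exchange hole stays nearby.}
Fix one cutoff $\varphi$, supported in $[0,V_0]$. Then
\[
 \tr P(x)\Rcal_\varphi(x)=\frac{m(x)}{\rho(x)}\Bigl(\int\varphi(v)\,\xi\diff\PP_x-1\Bigr)
 \le-\frac{m(x)}{\rho(x)}\PP_x(v>V_0)+\int|\xi-1|\diff\PP_x .
\]
By \eqref{eq:small}--\eqref{eq:reproduce}, $\PP(v>V_0)\to0$. If $a(y)/a(x)\notin[R^{-1},R]$, then $|\xi-1|\ge1-R^{-s/2}$. Chebyshev's inequality now gives, for all large $R$,
\begin{equation}\label{eq:tight}
 \limsup\PP\bigl(y\notin N_R(x)\bigr)\le\frac C{\log^2R}.
\end{equation}
Choose $R_0$ so that \eqref{eq:tight} holds for $R\ge R_0$ with right side at most $1/16$.

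\smallskip\noindent\emph{Step 3: nearby points share their orbital.}
Fix $R'\ge R\ge R_0$. If $y\in N_R(x)$ and $z\in N_{R'}(y)$, then $v(x,z)\le C_{R'}$. Choose a cutoff $\varphi$ equal to one on $[0,C_{R'}]$. For $y\in N_R(x)$,
\[
 \tr P(y)\Rcal_\varphi(x)+\frac{m(x)}{\rho(x)}t(x,y)
 =\xi(x,y)\frac{m(y)}{\rho(y)}\int\varphi(v(x,z))\,\xi(y,z)\,\PP_y(\mathrm dz)
 \ge\xi(x,y)\bigl(1-e(y)\bigr),
\]
where
\[
 e(y):=1-\frac{m(y)}{\rho(y)}+2\,\PP_y\bigl(E\setminus N_{R'}(y)\bigr)+\int|\xi(y,z)-1|\,\PP_y(\mathrm dz).
\]
For $s$ so small that $R^s\le2$, it follows that
\[
 1-t(x,y)\le\|\Rcal_\varphi(x)\|+(1-R^{-s/2})+2e(y).
\]
Integrate over $y\in N_R(x)$ against $a(x)^sm(x)m(y)\diff x\diff y/Q$. For the last term use $a(x)^s\le2a(y)^s$ and integrate in $x$ first. By \eqref{eq:volume}--\eqref{eq:tight}, the result has upper limit at most $C_R/\log^2R'$. Since $R'$ is arbitrary, $\E\int_{N_R(x)}m(y)(1-t(x,y))\diff y\to0$. Finally $\rho=(a^dm)^{1/2}$, so Cauchy--Schwarz and \eqref{eq:volume} give
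\begin{equation}\label{eq:rankone}
 \E\int_{N_R(x)}\rho(y)\bigl(1-t(x,y)\bigr)\diff y\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{Step 4: choice of the point.}
For each $x$ let
\[
 \Omega_0:=\bigl\{y\in N_R(x)\cap J:\ t(x,y)\ge\tfrac12,\ v(x,y)\le V_0\bigr\}.
\]
Then (ii) holds. We have $\rho(y)t(x,y)\diff y=\frac{m(x)}{\rho(x)}\PP_x(\mathrm dy)$. Hence $\rho(y)\diff y\le2\PP_x(\mathrm dy)$ where $t\ge\frac12$, and
\[
 \int_{N_R(x)\setminus\Omega_0}\rho\le2\int_{N_R(x)}\rho(1-t)+2\PP_x(v>V_0)+2\PP_x\bigl(N_R(x)\setminus J\bigr).
\]
By the symmetry of $|\gamma|^2$, we have $\PP(y\in N_R(x)\setminus J)\le R^s\,\PP(x\notin J)\to0$. Together with Step~2 and \eqref{eq:rankone}, this shows that (i) holds with probability tending to one.

On $N_R(x)$ we have $|\log(a(y)/a(x))|\le4|\xi-1|/s$. By \eqref{eq:small}, the second integral in (iii) has expectation at most $C$. For a suitable $c_0$ it is thus at most $c_0$ with probability at least $3/4$. Lastly, $\int_{N_R(x)}\rho\ge\frac{m(x)}{\rho(x)}\PP_x(N_R(x))$. By \eqref{eq:occupied}, \eqref{eq:tight}, and Markov's inequality, this is at least $3/4$ with probability at least $3/4-o(1)$. We may assume $\eta\le1/4$, and then (i)--(iii) hold together with positive probability.
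\end{proof}

\section{Removal of one orbital}\label{sec:remove}

Assume that \eqref{eq:conj} fails, and let $\gamma,\Hcal,\Lambda,\lambda,k$ be as in Lemma~\ref{lem:max}. Proposition~\ref{prop:two} gives $\Lambda_1<\Lambda\le S$. For small $s$, Lemma~\ref{lem:constants} therefore yields
\begin{equation}\label{eq:lambda}
 \Lambda\ge\tfrac12,\qquad 1-CKs\le\lambda\le1+Cs\le2 .
\end{equation}
We shall choose constants in the order $L,K,\eta,R$, all depending only on $d$. Throughout, $s$ is small in terms of all of them.

Let $x$ and $\Omega_0$ be given by Proposition~\ref{prop:iso}. The quotient $X/\Ccal$ is invariant under translations and unitary dilations, so we may assume $x=0$ and $a(0)=1$. Since $m(0)$ is at least $\rho(0)^2$ times the volume of a grid cube, the cubes now have side at most one. Let $\jp y:=1+|y^\circ|$, where $y^\circ$ is the center of the cube containing $y$. This function is constant on cubes and comparable to $1+|y|$.

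\subsection{The region of removal}

Define
\[
 k_0(y):=\jp y^{-s}-\tfrac\lambda2\bigl(1+b(y)\bigr),\qquad
 \Omega:=\{y\in E:\ k_0(y)\ge-Ls\}.
\]
The set $\Omega$ is a union of grid cubes. We have
\begin{equation}\label{eq:Delta}
 |k(x,y)-k_0(y)|\le s\Delta(x,y),\qquad
 \Delta(x,y):=\frac{\bigl||x-y|^{-s}-\jp y^{-s}\bigr|+|b(x)-1|}s .
\end{equation}
For measurable $A\subset\Omega$ put
\[
 I(A):=\sup_{y\in\R^d}\int_A\frac{a(x)^d}{b(x)}\bigl(1+\Delta(x,y)^2\bigr)\diff x .
\]

\begin{lemma}[Estimates on $\Omega$]\label{lem:Omega}
There are $c_1,c_2$, depending only on $d$, such that for small $s$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item on $\Omega$, $b\le2$ and $\rho\le a^d\le a^{2d}/\rho\le C_{K,L}\jp y^{-2d}$;
\item $I(\Omega\cap\Omega_0)\le c_1$, and $I(A)\le C_{K,L}(\int_A\rho)^{1/4}$ for every $A\subset\Omega$;
\item if $L\ge c_2$, then $\int_\Omega\rho\ge\frac14$.
\end{enumerate}
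\end{lemma}

\begin{proof}
(i) Let $y\in\Omega$ and $z=\jp y^{-s}$. By \eqref{eq:lambda}, $0<b(y)\le2z-1+C_{K,L}s$. Thus $z\ge1/3$. Since $2z-1\le z^2$, we get
\[
 b(y)\le(1+C_{K,L}s)\jp y^{-2s}.
\]
Raise this to the power $1/\eps$ and use $b^{1/\eps}\ge a^d\rho/m=a^{2d}/\rho$.

(ii) Let
\[
 \ell(x,y):=1+|\log a(x)|+\log\jp x+\log_+\frac1{|x-y|}.
\]
The bounds $|x-y|\le C\jp x\jp y$ and $\jp y\le C(\jp x+|x-y|)$ give $|\log(\jp y/|x-y|)|\le C\ell$. Also $|\log b|\le s\ell$ on $\Omega_0$, and $|\log b|\le C_{K,L}s\ell$ on $\Omega$. Consequently
\begin{equation}\label{eq:pointwise}
 b^{-1}(1+\Delta^2)\le C\ell^2e^{Cs\ell}\qquad(x\in\Omega_0),
\end{equation}
and the same holds on $\Omega$ with $C_{K,L}$ in place of $C$. By (i), on $\Omega$,
\[
 a(x)^de^{\ell/10}\le C_{K,L}\jp x^{-2d+3/10}\bigl(1+|x-y|^{-1/10}\bigr),
\]
and therefore
\begin{equation}\label{eq:exp}
 \sup_y\int_\Omega a^de^{\ell/10}\diff x\le C_{K,L}.
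\end{equation}
For small $s$, Cauchy--Schwarz now gives $I(A)\le C_{K,L}(\int_Aa^d)^{1/2}$. By (i), $a^d\le C_{K,L}\rho^{1/2}\jp x^{-d}$, so $\int_Aa^d\le C_{K,L}(\int_A\rho)^{1/2}$. This proves the second claim.

On $\Omega_0$ we have $(\rho/m)^{K-2}\le2$, hence $a^d\le2\rho$. Since $\ell^2e^{Cs\ell}\le\ell^2+Cse^{\ell/10}$ for small $s$, \eqref{eq:pointwise} and \eqref{eq:exp} give
\[
 I(\Omega\cap\Omega_0)\le C\sup_y\int_{\Omega_0}\rho\,\ell^2\diff x+C_{K,L}s .
\]
On $\Omega_0$ we also have $\log\jp x\le C+|\log a(x)|$. So Proposition~\ref{prop:iso}(iii) controls the first three terms of $\ell$. It controls the fourth term wherever $a(x)\ge|x-y|^{-1/2}$. Elsewhere $\rho(x)\le|x-y|^{-d/2}$, and $|x-y|^{-d/2}\log_+^2(1/|x-y|)$ is integrable. Thus the supremum is at most $C$.

(iii) By Chebyshev's inequality, the set $\{y\in\Omega_0:|\log a(y)|\le2\sqrt{c_0}\}$ carries $\rho$-mass at least $1/4$. On this set $\jp y\le C$ and $b\le1+Cs$. By \eqref{eq:lambda}, $k_0\ge-c_2s$ there, with $c_2$ depending only on $d$.
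\end{proof}

\subsection{Choice of the orbital}

Fix
\[
 L:=\max\{c_2,\,8(c_1+2)\},\qquad K:=3+32dc_1 .
\]
Apply a constant unitary matrix to $\phi$, which leaves $\gamma$ unchanged, so that the first basis vector is a top eigenvector of $\int_\Omega F$. Write $\phi=(u,\phi')$, and let $\gamma'=\gamma-|u\rangle\langle u|$. Put
\[
 \zeta=\frac{|u|^2}\rho,\qquad u_{\rm in}=\one_\Omega u,\qquad u_{\rm out}=u-u_{\rm in},
\]
and for $\bullet\in\{{\rm in},{\rm out}\}$ put $f_\bullet=|u_\bullet|^2$ and $h_\bullet=\overline{u_\bullet}\,\phi'$. The eigenvector equation says that
\begin{equation}\label{eq:neutral}
 \int h_{\rm in}=0 .
\end{equation}

By Lemma~\ref{lem:Omega}(i), both $a(y)$ and $a(y)|y|^2$ are bounded on $\Omega$. For large $R$, the set $\Omega\setminus N_R(0)$ is thus contained in $\{a<1/R\}$, and its $\rho$-mass is at most $\int\min\{R^{-d},C\jp y^{-2d}\}\diff y$. Given $\eta$, we choose $R\ge R_0$ so that this is at most $\eta$. The top eigenvalue of $\int_\Omega F$ is at least $\tr P(0)\int_\Omega F$. Hence Proposition~\ref{prop:iso}(i) gives
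\begin{equation}\label{eq:pure}
 \int_\Omega\rho(1-\zeta)\le\int_\Omega\rho(y)\bigl(1-t(0,y)\bigr)\diff y\le2\eta .
\end{equation}

Let
\[
 \Omega_g:=\Omega\cap\Omega_0\cap\{1-\zeta\le2^{-K}\},\qquad\Omega_b:=\Omega\setminus\Omega_g .
\]
Then $\int_{\Omega_b}\rho\le(2+2^{K+1})\eta$. By Lemma~\ref{lem:Omega}(ii), we can fix $\eta\le1/16$ so small that $I(\Omega_b)\le1/(16d)$. Define on $\Omega$
\[
 \omega:=\frac{K-1}2\one_{\Omega_g}+\one_{\Omega_b},\qquad \sigma:=\frac{a^d}{b\,\omega}.
\]
Our choices, Lemma~\ref{lem:Omega}, and \eqref{eq:pure} give
\begin{equation}\label{eq:Theta}
 \Theta:=\sup_y\int_\Omega\sigma(1+\Delta^2)\diff x\le\frac1{8d},\qquad
 I(\Omega)\le c_1+1,\qquad\int f_{\rm in}\ge\frac18 .
\end{equation}

\subsection{Gain and loss}

We compare $\gamma$ with
\[
 \gamma_1:=|u_{\rm in}\rangle\langle u_{\rm in}|,\qquad
 \gamma_2:=\gamma'+|u_{\rm out}\rangle\langle u_{\rm out}| .
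\]
Both act on $\Hcal$. By \eqref{eq:neutral}, $u_{\rm in}$ is orthogonal to all components of $\phi'$, and it is also orthogonal to $u_{\rm out}$. Hence $\gamma_2$ is the compression of $\gamma$ to $u_{\rm in}^\perp$, and $0\le\gamma_2\le1$. The operator $\gamma_1\le1$ has rank one. The two densities are $\zeta\rho\one_\Omega$ and $\rho-\zeta\rho\one_\Omega$. Put
\[
 T:=\iint k\,\bigl(|\gamma|^2-|\gamma_1|^2-|\gamma_2|^2\bigr),\qquad
 \Gcal:=\int_\Omega bm\,\omega\,\zeta(1-\zeta)=\int_\Omega\frac{|h_{\rm in}|^2}\sigma .
\]
The last equality uses $|h_{\rm in}|^2=\rho^2\zeta(1-\zeta)$ on $\Omega$ and $\rho^2=a^dm$.

\begin{proposition}[Gain in local energy]\label{prop:gain}
We have $T>\frac s{2d}\Gcal$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:compare} to $\gamma$, $\gamma_1$, and $\gamma_2$. It is an equality for $\gamma$ and strict for $\gamma_1$, so
\[
 T>\Lambda\eps\int_\Omega bm\,(K-1)\bigl[1-\zeta^q-(1-\zeta)^q\bigr].
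\]
Since $\zeta^q\le\zeta$, the bracket is at least $(1-\zeta)\bigl(1-(1-\zeta)^{1/(K-1)}\bigr)$. The second factor is at least $\zeta/(K-1)$ by concavity, and it is at least $1/2$ on $\Omega_g$. Thus the integral is at least $\Gcal$. Now use $\Lambda\ge1/2$.
\end{proof}

\begin{proposition}[Loss in exchange]\label{prop:loss}
We have $T\le4s\Theta\Gcal$.
\end{proposition}

\begin{proof}
For scalar or vector-valued functions write $k[f,g]=\iint k(x,y)f(x)\cdot\overline{g(y)}\diff x\diff y$. Expanding the three squares gives
\[
 T=2k[f_{\rm in},f_{\rm out}]+2k[h_{\rm in},h_{\rm in}]+4\re k[h_{\rm in},h_{\rm out}].
\]
Let $n=\int f_{\rm out}$. On $\Omega$ we have $f_{\rm in}\le a^d$ and $b\le2$, so $\int f_{\rm in}\Delta\diff x\le I(\Omega)$. For $y\in E\setminus\Omega$, \eqref{eq:Delta} and \eqref{eq:Theta} therefore give
\[
 \int k(x,y)f_{\rm in}(x)\diff x\le-\frac{Ls}8+(c_1+1)s\le-s .
\]
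Hence $k[f_{\rm in},f_{\rm out}]\le-sn$.

In the other two terms, \eqref{eq:neutral} allows us to replace $k(x,y)$ by $k(x,y)-k_0(y)$. By Cauchy--Schwarz,
\[
 |k[h_{\rm in},h_{\rm in}]|\le s\,\Gcal\Bigl(\iint_{\Omega\times\Omega}\Delta^2\sigma(x)\sigma(y)\diff x\diff y\Bigr)^{1/2}\le s\Theta\Gcal .
\]
Next, $h_{\rm in}(x)\cdot\overline{h_{\rm out}(y)}=\overline{u_{\rm in}(x)}\gamma'(x,y)u_{\rm out}(y)$. Since $0\le\gamma'\le1$, we have $\int|\gamma'(x,y)|^2\diff y\le|\phi'(x)|^2$. Cauchy--Schwarz, first in $y$ and then in $x$, yields
\[
 |k[h_{\rm in},h_{\rm out}]|\le s\int_\Omega|h_{\rm in}(x)|\Bigl(\int\Delta(x,y)^2f_{\rm out}(y)\diff y\Bigr)^{1/2}\diff x
 \le s\sqrt{\Theta\Gcal n}.
\]
Altogether,
\[
 T\le-2sn+2s\Theta\Gcal+4s\sqrt{\Theta\Gcal n}\le4s\Theta\Gcal.\qedhere
\]
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:end}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:HLS}}

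The constants $L,K,\eta,R$ of Section~\ref{sec:remove} depend only on $d$. Choose $s_0(d)$ so that all the smallness conditions imposed there hold for $s<s_0$. If \eqref{eq:conj} failed for such an $s$, Propositions~\ref{prop:gain} and~\ref{prop:loss} and \eqref{eq:Theta} would give
\[
 \frac s{2d}\Gcal<T\le4s\Theta\Gcal\le\frac s{2d}\Gcal .
\]
This contradiction proves Theorem~\ref{thm:main}.

For a step state that is a projection, \eqref{eq:two} gives $X(\gamma)\le S\int\rho^p$. The approximation in the proof of Lemma~\ref{lem:max} extends this to all determinants, which proves Theorem~\ref{thm:HLS}.\qed

\subsection{Consequences and outlook}

For $s<s_0$, the best exchange constant is the same for every particle number. For the two-dimensional electron gas, $(s,d)=(1,2)$, Theorem~\ref{thm:HLS} bounds the exchange energy below by $-\sqrt\pi\int\rho^{3/2}$. A single Gaussian orbital shows that $\sqrt\pi\approx1.772$ cannot be replaced by a number below $3\pi/(4\sqrt2)\approx1.666$.

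In the Coulomb case $S/2\approx1.147$ exceeds $C_1$ by about five percent, and our estimates are too crude to extract an isolated orbital from remainders of this size. Theorem~\ref{thm:coulomb}(b) shows that refining Li's two-point bounds will not suffice on its own either. A stability estimate for his nearly optimal kernel, followed by the removal of an orbital, may be a way forward.

\appendix
\section{The Coulomb case}\label{app}

\subsection{Radial orbitals}

We prove Theorem~\ref{thm:coulomb}(a) using a cumulative overlap matrix; compare the one-dimensional argument in \cite{RS}. Let $M(r)=\bigl(\int_{|x|<r}u_i\overline{u_j}\bigr)_{i,j}$. Since the products $u_i\overline{u_j}$ are radial, Newton's theorem gives
\[
 X(\gamma)=\int_0^\infty\frac{\tr M(r)^2}{r^2}\diff r .
\]
The matrix $M(r)$ is absolutely continuous and increases from $0$ to the identity. By the min--max principle, its ordered eigenvalues $n_j(r)$ are absolutely continuous and increase from $0$ to $1$. Thus $f_j(x)=n_j'(|x|)/(4\pi|x|^2)$ are probability densities with $\sum_jf_j=\rho$. By Newton's theorem again,
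\[
 X(\gamma)=\sum_jD(f_j)\le\Lambda_1\sum_j\int f_j^{4/3}\le\Lambda_1\int\rho^{4/3}.\eqno\qed
\]

\subsection{A lower bound for the two-point method}

We prove Theorem~\ref{thm:coulomb}(b). The notation from here on is independent of the preceding sections.

By \cite[Appendix~A]{LO}, $C_1$ has a radial optimizer $\rho_*$ of mass one whose cube root is a rescaled Lane--Emden function of index three. Put $\lambda=\frac23C_1$ and $A=\lambda\rho_*^{1/3}$. As a function of the radius, $A$ is smooth on some interval $[0,R]$ and zero on $[R,\infty)$, with $A'(0)=0$ and $A'<0$ on $(0,R]$. The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
 \int\frac{A(y)^3}{|x-y|}\diff y=2\lambda^3A(x)+\int A^4\qquad(|x|\le R).
\end{equation}

We use signed measures $\Phi=\diff x\,\Phi_x(\mathrm da)$ on $\R^3\times[0,\infty)$. Here the $\Phi_x$ have total mass one and uniformly bounded variation and support, and $\Phi_x=\delta_0$ for $|x|\ge R$. With $r=|x-y|$, put
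\[
 \mathcal E(\Phi)=\frac12\iint a^3b^3\Bigl(\frac1r-a-b\Bigr)\diff\Phi(x,a)\diff\Phi(y,b),\qquad
 \mathcal Q(\Phi)=\int a^4\diff\Phi .
\]
Let $\Sigma_\Phi$ be the image of $r^{-7}\Phi\otimes\Phi$ under $(u,v)=(ar,br)$. It is a symmetric signed Radon measure on $[0,\infty)^2\setminus\{0\}$. Integrating in $(y,b)$ first shows that its $u$-marginal on $(0,\infty)$ is $4\pi\mathcal Q(\Phi)u^{-5}\diff u$.

Suppose that $\Sigma:=\Sigma_{\Phi^+}+\Sigma_{\Phi^-}$ is nonnegative. Integrate \eqref{eq:Li} against $\Sigma$ over $u,v>0$. The kernel defined by $G$ is positive semidefinite, and by homogeneity it is bounded by a multiple of $\sqrt{ab}$. So the term containing $G$ is finite and nonnegative, and
\begin{equation}\label{eq:dual}
 \mathcal E(\Phi^+)+\mathcal E(\Phi^-)\le\bigl(\mathcal Q(\Phi^+)+\mathcal Q(\Phi^-)\bigr)\,4\pi\int_0^\infty f(u)u^{-5}\diff u .
\end{equation}
Since $\frac32\lambda=C_1$, it suffices to find one pair $\Phi^\pm$ with $\Sigma\ge0$ and $\sum_\pm(\mathcal E-\frac{\lambda^3}2\mathcal Q)(\Phi^\pm)>0$.

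\smallskip\noindent\emph{Step 1: the perturbation.}
Since $A'(0)=0$, there is $\xi_0\in(0,R)$ with $\kappa:=A(\xi_0)(R+\xi_0)-A(0)R>0$. Then
\begin{equation}\label{eq:room}
 A(\xi_0)(z+\xi_0)\ge A(0)z+\kappa\qquad(0\le z\le R).
\end{equation}
Choose $I=[1+\tau,1+2\tau]$ with $\tau>0$ small, and then a small ball $B$ about the origin, such that for $c\in I$, $x\in B$, and $0\le z\le R$,
\begin{equation}\label{eq:choice}
 cA(x)\ge(1+\tau/2)A(0),\qquad cA(x)(|x|+z)\le A(0)z+\kappa/2 .
\end{equation}
For small $\eta>0$ let $I_\eta$ be the $\eta$-neighborhood of $I$. Put $\Phi^0_x=\delta_{A(x)}$ and, for small $t>0$,
\begin{align*}
 \Phi^-_x&=\delta_{A(x)}-t\one_B(x)\int_I\bigl(\delta_{cA(x)}-\delta_{A(x)}\bigr)\diff c,\\
 \Phi^+_x&=\delta_{A(x)}+t(1+\eta)\one_B(x)\int_{I_\eta}c^4\bigl(\delta_{A(x)/c}-\delta_{A(x)}\bigr)\diff c .
\end{align*}
By \eqref{eq:EL}, $\mathcal E-\frac{\lambda^3}2\mathcal Q$ vanishes at $\Phi^0$. Its first variation there in the direction $\delta_x\otimes(\delta_{cA(x)}-\delta_{A(x)})$ is $-\frac{\lambda^3}2A(x)^4P(c)$, where $P(c)=3c^4-4c^3+1$. Hence
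\[
 \sum_\pm\Bigl(\mathcal E-\frac{\lambda^3}2\mathcal Q\Bigr)(\Phi^\pm)
 =\frac{t\lambda^3}2\int_BA^4\,\Bigl[\int_IP(c)\diff c-(1+\eta)\int_{I_\eta}c^4P(1/c)\diff c\Bigr]+O(t^2).
\]
Since $P(c)-c^4P(1/c)=2(c-1)^3(c+1)>0$ on $I$, we can fix $\eta$ so that the bracket is positive.

It remains to show that $\Sigma\ge0$ for small $t$. Let $T^-$ be the image of $r^{-7}\one_B(x)\one_I(c)\diff x\diff y\diff c$ under $(cA(x)r,A(y)r)$. Let $T^+$ be the image of $r^{-7}\one_B(x)c^4\one_{I_\eta}(c)\diff x\diff y\diff c$ under $(A(y)r,A(x)r/c)$. Expanding the products and dropping positive terms gives
\[
 \Sigma\ge\Sigma_{\Phi^0}+t(T+T^{\rm refl}),\qquad T=(1+\eta)(1-Ct)T^+-(1+Ct)T^-,
\]
where $T^{\rm refl}$ is obtained from $T$ by exchanging $u$ and $v$. It therefore suffices to prove
\begin{equation}\label{eq:dominate}
 T^-\le(1+\eta/2)T^++C\,\Sigma_{\Phi^0}.
\end{equation}
We use the coordinates $u$ and $q=v/u$.

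\smallskip\noindent\emph{Step 2: small $u$.}
For small $u$ we have $r\le Cu$ in both $T^\pm$. Write $x=y+r\omega$ with $\omega\in\mathbb S^2$, and change variables from $(r,c)$ to $(u,q)$. The densities of $T^-$ and $T^+$ are, respectively,
\[
 u^{-5}q^{-5}\iint A(y)^4\one_B(x)\,c\,\one_I(c)\diff y\diff\omega,\qquad
 u^{-5}q^{-1}\iint A(y)^4\one_B(x)\,c^5\one_{I_\eta}(c)\diff y\diff\omega .
\]
In both, $c=q^{-1}(1+O(u))$. So for small $u$ the first density vanishes unless $1/q\in I_{\eta/2}$. In that case both equal $(4\pi\int_BA^4+o(1))u^{-5}q^{-6}$, uniformly as $u\to0$. This proves \eqref{eq:dominate} on $\{u\le u_0\}$ for some $u_0>0$.

\smallskip\noindent\emph{Step 3: the axis $q=0$.}
Here $T^-$ has density at most $Cu^{-5}$ with respect to $\diff u$. The density of $\Sigma_{\Phi^0}$ is
\[
 u^{-5}\int_{|x|<R}A(x)^4\,\bigl|\{\omega\in\mathbb S^2:|x+u\omega/A(x)|\ge R\}\bigr|\diff x .
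\]
The integral is positive and nondecreasing in $u>0$. This gives \eqref{eq:dominate} on the axis for $u\ge u_0$.

\smallskip\noindent\emph{Step 4: the region $q>0$, $u\ge u_0$.}
Let $z(q)=A^{-1}(qA(0))\in[0,R]$. By \eqref{eq:choice}, the points contributing to this part of $T^-$ have $|y|\le z(q)$, and this part is carried by the compact set
\[
 \mathcal K=\bigl\{0\le q\le(1+\tau/2)^{-1},\ \ u_0\le u\le A(0)z(q)+\kappa/2\bigr\}.
\]
With $\xi=|x|$ and $\zeta=|y|$, the measure $\diff x\diff y$ becomes $8\pi^2\xi\zeta r\diff\xi\diff\zeta\diff r$ on $|\xi-\zeta|<r<\xi+\zeta$. Where $\zeta\ge R/2$, replace $(\zeta,r)$ by $(q,u)$; the Jacobian is $|A'(\zeta)|$. Where $\zeta<R/2$, replace $(c,r)$ by $(q,u)$; the Jacobian is $A(\zeta)/c$. Both Jacobians, and also $r$, are bounded below. Hence $T^-$ has bounded density in this region.

For $0<q<1$, the density of $\Sigma_{\Phi^0}$ is
\[
 8\pi^2\int_0^R\frac{\xi\zeta}{r^6|A'(\zeta)|}\,\one_{\{|r-\zeta|<\xi\}}\diff\xi,\qquad
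 \zeta=A^{-1}(qA(\xi)),\quad r=\frac u{A(\xi)} .
\]
By Fatou's lemma this expression is lower semicontinuous on $\{0\le q<1,\ u>0\}$. It is positive whenever $u$ lies in one of the intervals $\bigl(A(\xi)(\zeta-\xi),A(\xi)(\zeta+\xi)\bigr)$, $0<\xi<R$. These intervals are nonempty and vary continuously, so their union is an interval. Their right endpoint tends to zero as $\xi\to R$. At $\xi=\xi_0$ it is at least $A(0)z(q)+\kappa$, by \eqref{eq:room} and $\zeta\ge z(q)$. The expression is therefore positive on $\mathcal K$, and hence bounded below there by a positive constant.

This completes the proof of \eqref{eq:dominate}. The pair $\Phi^\pm$ does not depend on $G$ or $f$, so \eqref{eq:dual} proves Theorem~\ref{thm:coulomb}(b).\qed

\end{document}
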